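# The traveling salesman problem in solid grid graphs is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solid grid graph is a grid graph without holes. Umans and Lenhart showed in 1997 that Hamiltonicity of these graphs can be decided in polynomial time. The complexity of finding a shortest traveling salesman tour in them is Problem 54 of The Open Problems Project. We prove that it is NP-hard. The same reduction shows that Longest Cycle and Longest Path are NP-complete in solid grid graphs, and that axis-parallel milling of a simple polygon is NP-hard. The proof uses the idea behind Demaine and Rudoy's Tree-Residue Vertex-Breaking: encode a tour as the boundary of a thickened tree.

## 1. Introduction

The *lattice* is the graph on ℤ² in which points at distance 1 are adjacent. A *grid graph* G is the subgraph induced by a finite set V ⊂ ℤ². It is *solid* if both V and ℤ² ∖ V induce connected graphs. We write N = |V|. A *tour* of G is a closed walk in G that visits every vertex, and the traveling salesman problem (TSP) asks for a shortest tour.

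### Previous results

Itai, Papadimitriou and Szwarcfiter [9] proved that Hamiltonicity, and hence the TSP, is NP-complete in grid graphs when holes are allowed. For solid grid graphs, Umans and Lenhart [13] decide Hamiltonicity in polynomial time.

Arkin, Fekete and Mitchell [1] gave a 6/5-approximation for the TSP in solid grid graphs, and proved the related milling problem NP-hard for polygons with holes. The approximation scheme of Grigni, Koutsoupias and Papadimitriou [8] for unweighted planar graphs also applies to solid grid graphs.

The complexity of the exact problem is Problem 54 of The Open Problems Project [4]. It was studied by Fekete, Rieck and Scheffer [6], and was recorded as still open in 2024 [3]. For Longest Cycle in solid grid graphs, Asgharian Sardroud and Bagheri [2] gave a 2/3-approximation and noted that the complexity is open. We know of no earlier hardness result for either problem.

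### New results

**Theorem 1.** There is a polynomial-time algorithm that, given a planar graph F, outputs a solid grid graph G with N vertices and an integer k such that:

1. If F is 3-colourable, then G has a cycle through exactly N − k vertices.
2. Otherwise, every closed walk in the lattice that visits all vertices of G has length greater than N + k. This holds even if the walk may leave G.

**Corollary 2.**

- (a) Deciding whether a solid grid graph has a tour of at most a given length is NP-complete.
- (b) Longest Cycle and Longest Path are NP-complete in solid grid graphs.
- (c) The rectilinear TSP and the Euclidean TSP are NP-hard on vertex sets of solid grid graphs.
- (d) Finding a shortest milling tour of a simple rectilinear polygon, with a unit square cutter and axis-parallel motion, is NP-hard.
- (e) For every fixed ε ∈ (0,1), it is NP-hard to find a tour of a solid grid graph whose length exceeds the optimum by at most N^(1−ε).

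### The idea

Demaine and Rudoy [5] prove traversal problems hard by representing each edge of an auxiliary graph as a *band* of two forced parallel paths. Local choices join or separate the bands at the nodes. When the resulting graph is a tree, the paths form a single cycle.

We use this encoding, but we cannot use their layout, which leaves a hole in every bounded face of the auxiliary graph. Instead, we pack all bands side by side in one diagonal corridor. The staircase boundary of the corridor forces the paths throughout its interior.

Gadgets can now sit only on the sides of the corridor. The main new ingredient is a *shifter*, which forces all bands to move one position to the left or all to move one position to the right. The shifts determine which nodes the bands connect. For this reason we reduce from an arithmetic problem about shifts, rather than from Tree-Residue Vertex-Breaking itself.

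A graph containing a shifter is never Hamiltonian, so there is no conflict with [13]. Our rigidity arguments use the standard counting of black and white points, familiar from [9] and from height functions of tilings [12].

We rely on two published results.

- **Planar 3-colourability** is NP-complete [7].
- **Visibility representations** [10, 11]. For a planar graph on ν vertices, one can compute in polynomial time a drawing with integer coordinates of size O(ν) of the following kind. Vertices are pairwise disjoint horizontal segments. Each edge is a vertical segment joining the segments of its endpoints, and its interior meets no other segment.

Throughout, [a,b] and (a,b] denote intervals of integers.

## 2. An arithmetic problem

An instance of **Forbidden Distance** consists of an integer m ≥ 2 and integers p₀ < p₁ < … < p_r, all in unary, together with a set S ⊆ [1, r−1] of *switches*. With d_i = p_i − p_{i−1}, we require:

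- **(F1)** d_i < m for all i ∈ [1,r].
- **(F2)** d_s ≥ 2 and d_{s+1} ≥ 2 for all s ∈ S.
- **(F3)** If |p_j − p_i − m| ≤ |S| + 2, then i, j ∉ S.

A *signing* σ chooses σ_i ∈ {−1,+1} for each i ∈ S and sets σ_i = 0 for i ∉ S. It moves p_i to

$$q_i = p_i + \sum_{j<i}\sigma_j .$$

By (F2), the q_i are strictly increasing. The signing is *good* if q_j − q_i ≠ m for all i and j. The question is whether a good signing exists.

**Lemma 3.** Planar 3-colourability reduces in polynomial time to Forbidden Distance.

*Proof.* Take a visibility representation of F inside [0,R−1] × [0,C−1], with R, C ≥ 2. In this proof, the *cell* (i,j) is the integer point in row i and column j. Label some pairs of adjacent cells as follows.

- Label each unit step of a vertex segment "=".
- On each edge segment, label one unit step "≠" and the other steps "=".

Then F is 3-colourable if and only if some map from the cells to ℤ/3 satisfies all labels.

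Put K = 2RC, Δ = 4K and m = 5CΔ. Give each cell five *slots* on the number line, with centres

$$z(i,j,t) = im + (5j+t)\Delta, \qquad t\in[0,4].$$

The cells thus appear on the line in lexicographic order. The points p₀, …, p_r are the following.

- For every cell (i,j), take the four points z(i, j, i mod 2) + {0,2,4,6}. The middle two are switches, unless the pair (i,j−1), (i,j) is labelled "=".
- For every labelled vertical pair (i,j), (i+1,j), let t = 2 + (i mod 3). Take the *probe* z(i,j,t), and the *comb* consisting of the points z(i+1,j,t) + f with |f| ≤ K and
  - f ≡ 0 (mod 3), if the label is "≠";
  - f ≢ 0 (mod 3), if the label is "=".

We have |S| ≤ K, and every point is within K of the centre of its slot. Consecutive points differ by at most 6Δ < m, which gives (F1). Each switch has a point at distance 2 on each side and no closer point, which gives (F2).

Suppose two points p and p′ satisfy |p′ − p − m| ≤ K + 2. The difference of their slot centres is a multiple of Δ within 3K + 2 < Δ of m, so it equals m. Their slots are therefore (i,j,t) and (i+1,j,t) for some i, j, t.

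Row i uses only the slot indices i mod 2, 2 + (i mod 3) and 2 + ((i−1) mod 3). The only index that rows i and i+1 can share is 2 + (i mod 3). Hence p is a probe and p′ lies in its comb. This proves (F3). It also shows that a signing can create the distance m only between a probe and a point of its comb.

Given a signing, let δ(i,j) be the sum of the signs of all switches in the cells up to and including (i,j). Every probe or comb point in cell (i,j) moves by δ(i,j). So the probe in (i,j) and its comb point with offset f end up at distance m exactly when

$$f = \delta(i,j) - \delta(i+1,j).$$

The right side has absolute value at most K. Consequently, the signing is good if and only if δ mod 3 satisfies all vertical labels.

Finally, δ is unchanged across a horizontal "=". On entering any other cell it changes by a freely chosen element of {−2,0,2}, and these values cover all residues modulo 3. Thus δ mod 3 ranges over exactly the maps that satisfy the horizontal labels. ∎

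## 3. The construction

Fix an instance of Forbidden Distance, and put

$$n = 2m, \qquad h = 2n+2, \qquad k = 2|S|.$$

Call a point (x,y) *white* if x + y is even, and *black* otherwise.

We build V from four kinds of *pieces*. Pieces have designated *inputs* and *outputs*, which are spaced two apart and ordered from left to right. In the assembled graph, every input is white and lies directly above a black output of another piece. The edge between them is called a *port*.

**Corridor.** A corridor consists of the points

$$v(a,j) = (a+j,\; j), \qquad a\in[0,2n-1],\quad j\in[0,h-1].$$

The point v(a,j) is white exactly when a is even. The inputs are the n white points of the bottom row. The outputs are the n black points of the top row.

**Sink.** The sink T_d of size d ≥ 1 has the rows

- [4j, 4d−2] × {2j} for j ∈ [0,d−1];
- [4j+1, 4d−2] × {2j+1} for j ∈ [0,d−2].

Its 2d inputs are (0,0), (2,0), …, (4d−2,0). It has no outputs, and its right side is vertical.

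**Source.** A source of size d is T_d rotated by 180°. The former inputs become its 2d outputs.

**Shifter.** A shifter consists of a *strip* and two *heads*. The strip is [−5, 2n+3] × [0,3]. Its inputs are (x,0) and its outputs are (x,3), for x = 0, 2, …, 2n−2. We call these columns the *port columns*. The left head is

$$\{-10\}\times[1,2]\;\cup\;\{-9\}\times[0,3]\;\cup\;[-8,-6]\times[-1,4].$$

The right head is its mirror image in the line x = n−1. We name the 24 points of a head as in Figure 1.

```
  x = -10  -9  -8  -7  -6  -5  -4  -3  -2  -1   0   1   2
y= 4            5   6   7                       #   #   #
y= 3        3   4   9   8   .   .   .   .   .  out  .  out
y= 2    1   2  11  10  12   .   .   .   .   .   .   .   .
y= 1    1'  2' 11' 10' 12'  .   .   .   .   .   .   .   .
y= 0        3'  4'  9'  8'  .   .   .   .   .  in   .  in
y=-1            5'  6'  7'                  o   o   o   o
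```

*Figure 1. The left end of a shifter. Dots, "in" and "out" are points of the strip. The symbols o and # are points of the corridors below and above.*

### Assembly

For each i ∈ [0,r], form *stage i* as follows.

- If i ∉ S, it is a single corridor.
- If i ∈ S, it is a corridor, a shifter and a second corridor, stacked so that the inputs of each piece lie directly above the outputs of the previous one.

For each i ∈ [1,r], with d = d_i, join the stages as follows.

1. Place the first n − 2d inputs of stage i directly above the last n − 2d outputs of stage i−1. By (F1), n − 2d > 0.
2. Place a sink B_i of size d on the first 2d outputs of stage i−1.
3. Place a source A_i of size d under the last 2d inputs of stage i.

Finally, place a source A₀ of size m under stage 0, and a sink B_{r+1} of size m on stage r. Let V be the union of all pieces and G the induced graph. It has N = O((r+1)m²) vertices and exactly k heads.

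```
               ############
        BBB   ############
     BBBBBB  ############
    BBBBBBB ############
   oooooooooooo AAAAAAA
  oooooooooooo  AAAAAA
 oooooooooooo   AAA
oooooooooooo
```

*Figure 2. The junction of stage i−1 (o) and stage i (#), with its sink and source, for m = 3 and d = 2.*

The *zone* of a head consists of the head and all points outside V that are adjacent to it.

**Lemma 4.**

- (i) Every edge of G between different pieces goes up from the top row of a corridor or down from the bottom row of a corridor.
- (ii) Distinct zones are disjoint and nonadjacent. Every point of V outside a zone and adjacent to it lies in the nearest column of the corresponding strip.
- (iii) G is solid.

*Proof.* At a junction, choose coordinates in which the upper corridor has bottom row [0,2n−1] × {0}. The lower corridor then has top row [−4d−1, 2n−4d−2] × {−1}. The sink lies in the region x ≤ −2, y ≥ 0, and the source lies in the region x ≥ 2n−4d, y ≤ −1.

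So the sink is separated from the upper corridor by a gap that widens upwards. The source is separated from the lower corridor by a gap that widens downwards. Both have fewer than 2m rows, whereas a corridor has 4m+2 rows. They therefore come near no shifter and no other source or sink.

In the coordinates of a shifter, the lower corridor starts at x = −j in row −j, and the upper corridor lies in x ≥ 0. The left zone lies in [−11,−5] × [−2,5], so it is adjacent to neither corridor. The right zone is symmetric under rotation by 180°. This proves (i) and (ii).

Each piece is connected, and the ports connect the pieces, so G is connected. It remains to show that every point outside V can reach, while avoiding V, a horizontal ray disjoint from V. This is immediate unless the point lies between two points of V in its row. There are three such cases.

- *Between a sink and a corridor.* Move up to the first row above the sink, then go left.
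- *Between a corridor and a source.* Move down to the first row below the source, then go right.
- *Between a head and a corridor*, in row −1 or 4 of a shifter. Move horizontally to the point next to the head. Take one vertical step away from the strip, then go horizontally away from the corridor.

All these rays are connected outside a bounding box of V. ∎

## 4. The band graph

We now describe the intended paths through corridors and shifters. Section 6 shows that every sufficiently short walk must use them.

**Corridors.** For a ∈ [0,n−1], the staircase

$$v(2a,0),\ v(2a+1,0),\ v(2a,1),\ v(2a+1,1),\ \dots,\ v(2a+1,h-1)$$

is a *strand*. The n strands partition the corridor and join the inputs to the outputs in order. Group them from left to right into m consecutive pairs, called *bands*.

**Shifters.** *Pattern −1* consists of:

- every horizontal edge that has an endpoint in the strip and whose left endpoint is white;
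- the middle vertical edge of each port column;
- the top and bottom vertical edges of each other column of the strip.

*Pattern +1* is defined in the same way with "black" in place of "white". It is the mirror image of pattern −1 in the line x = n−1.

Counting ports, each point of the strip has one horizontal and one vertical edge in either pattern. Two edges enter each head, either in rows 0 and 2 or in rows 1 and 3.

Orient pattern −1 from white to black on horizontal edges, and from black to white on vertical edges. All horizontal steps then go right. So the pattern has no cycle, and it consists of paths that start at an input or the left head and finish at an output or the right head.

For x ≤ 2n−6, the path from the input (x,0) is

$$(x,0),\,(x{+}1,0),\,(x{+}1,1),\,(x{+}2,1),\,(x{+}2,2),\,(x{+}3,2),\,(x{+}3,3),\,(x{+}4,3).$$

The paths from the last two inputs leave the last port column in rows 2 and 0, so they enter the right head. The two remaining paths run from the left head to the first two outputs. In terms of bands:

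- **Pattern −1** moves every band one position to the right, except that the last band ends at the right head. A new first band starts at the left head.
- **Pattern +1** moves every band one position to the left, except that the first band ends at the left head. A new last band starts at the right head.

Given a signing σ, use pattern σ_s in the shifter of stage s, and extend strands and bands through the ports as far as possible. Each band now has a *lower end*, which is a source or a head, and an *upper end*, which is a sink or a head.

The **band graph** Γ_σ is the multigraph whose nodes are the sources, sinks and heads, and whose edges are the bands. Every head is a leaf of Γ_σ.

### Numbering the bands

Number the bands entering stage i by q_i + 1, …, q_i + m from left to right. Number the bands leaving it by q_i + σ_i + 1, …, q_i + σ_i + m. A band keeps its number through a shifter. It also keeps it through a junction, because q_i = q_{i−1} + σ_{i−1} + d_i.

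The nodes meet the following bands.

- A₀ starts (q₀, q₀+m], and B_{r+1} ends (q_r, q_r+m].
- For i ∈ [1,r], the source A_i starts (q_{i−1}+σ_{i−1}+m, q_i+m], and the sink B_i ends (q_{i−1}+σ_{i−1}, q_i].
- If σ_s = +1, the left head of stage s ends band q_s+1, and the right head starts band q_s+m+1.
- If σ_s = −1, the right head of stage s ends band q_s+m, which is the last band of A_s. The left head starts a band numbered q_s, which is the first band of B_{s+1}.

Call the two bands in the last case *stubs*. Let Γ′_σ be obtained from Γ_σ by deleting all stubs and their heads. This deletes only leaves, so it does not affect connectivity. By (F2), no node becomes isolated.

The list shows that the bands of Γ′_σ carry the numbers in (q₀, q_r+m], each exactly once. It also shows that **the bands at each node of Γ′_σ form an interval**.

Call t a *lower cut* if bands t and t+1 of Γ′_σ have different lower ends. Define *upper cuts* in the same way. From the list, each index i ∈ [0,r] contributes the following cuts, with the extreme values q₀ and q_r+m discarded.

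| σ_i | lower cuts | upper cuts |
|---|---|---|
| 0 | q_i + m | q_i |
| +1 | q_i + m and q_i + m + 1 | q_i and q_i + 1 |
| −1 | q_i + m − 1 | q_i |

**Lemma 5.** The following are equivalent:

1. Γ_σ is connected.
2. No integer is both a lower cut and an upper cut.
3. σ is good.

*Proof.* Suppose t is a cut of both kinds. By the interval property, no node of Γ′_σ meets both a band numbered at most t and a band numbered above t. So Γ′_σ is disconnected. If there is no such t, then any two consecutive bands share an end, and Γ′_σ is connected. Hence 1 and 2 are equivalent.

Suppose a lower cut from index i equals an upper cut from index j. Then |q_j − q_i − m| ≤ 2, so |p_j − p_i − m| ≤ |S| + 2. By (F3), neither index is a switch. The table then gives q_j = q_i + m, so σ is not good.

Conversely, suppose q_j = q_i + m. Again (F3) shows that neither index is a switch. The common value lies strictly between q₀ and q_r+m, so it is a cut of both kinds. ∎

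## 5. A good signing gives a long cycle

Suppose the bands e₁, …, e_b meet at a node, in this order. To *close* them means to join the right strand of e_i to the left strand of e_{i+1} for each i, with indices modulo b. For b = 1, this joins the two strands of the band to each other.

The next lemma is the tree principle of [5], in the form we need.

**Lemma 6.** If the bands are the edges of a tree with at least one edge, and they are closed at every node, then the result is a single cycle.

*Proof.* This is clear for one edge. Otherwise, choose an edge at a leaf, and let it be e_i at its other end. Its two strands and the three joins that touch them form one path, from the right strand of e_{i−1} to the left strand of e_{i+1}. Treat this path as a single join, and apply induction to the tree without the leaf. ∎

A sink can be broken into several nodes in any way that respects the order of its bands.

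**Lemma 7.** Partition the d bands entering T_d into groups of consecutive bands. Then the points of T_d can be partitioned into paths between its inputs that close each group. The same holds for sources.

*Proof.* The sink T₁ is a path on three points joining its two inputs.

For d ≥ 2, the rows y ≥ 2 form a copy of T_{d−1} with inputs (4,2), (6,2), …, (4d−2,2). For each even x ∈ [6,4d−2], use the path

$$(x,0),\ (x-1,0),\ (x-1,1),\ (x,1),\ (x,2).$$

Nine points of rows 0 and 1 remain.

If the first two bands are in the same group, use

$$(0,0),(1,0),(1,1),(2,1),(3,1),(4,1),(4,2) \quad\text{and}\quad (2,0),(3,0),(4,0).$$

This joins their two inner strands. Their two outer strands enter T_{d−1} as its first band.

If the first band is a group by itself, use

$$(0,0),(1,0),(1,1),(2,1),(2,0) \quad\text{and}\quad (4,0),(3,0),(3,1),(4,1),(4,2).$$

This closes the first band, and the other bands enter T_{d−1}.

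In both cases, apply induction to T_{d−1}. The statement for sources follows by rotation. ∎

**Proposition 8.** If a good signing exists, then G has a cycle that omits exactly one point of each head and no other point.

*Proof.* Let σ be good. By Lemma 5, any two consecutive bands of Γ′_σ share at least one end. If they share both ends, then their upper end is a sink, and we break that sink between the two bands.

After this breaking, consecutive bands share exactly one end, and the bands at each node still form an interval. Add the bands in increasing order. Each band after the first has one old end and one new end, so the broken graph is a tree.

Now restore the stubs as pendant edges. A stub at a sink joins the group of the next band of that sink. The result is still a tree.

Take all corridor strands, all ports, and the shifter patterns given by σ. By Lemma 7, cover each source so that its bands are closed as one group, and cover each sink according to the groups just defined. In a head entered in rows 3 and 1, use the path

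$$8,\,7,\,\dots,\,1,\;1',\,2',\,\dots,\,11',\;11,\,10,\,12,\,12'.$$

It omits only point 9. In a head entered in rows 0 and 2, exchange primed and unprimed names.

The bands are now closed at every node of a tree. By Lemma 6, the chosen edges form a single cycle. ∎

## 6. A short walk gives a good signing

Degrees in multigraphs count multiplicity. We use the following observation repeatedly.

> (∗) In a connected multigraph with more than two vertices, an edge between two vertices of degree 2 has multiplicity 1.

**Lemma 9.** Let H be a connected multigraph whose vertex set contains V, and fix a head. It is impossible that every point of the head has degree 2 in H and is incident only with edges of G.

*Proof.* Suppose otherwise. Each of the points 1, 3, 5, 7 has exactly two neighbours in G, both in the head. By (∗), H contains the path 1′, 1, 2, …, 8. This uses both edges at each of 2, 4 and 6.

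The neighbours of 9 are 4, 6, 8 and 10, so 9 must be joined to 8 and 10. The neighbours of 11 are 2, 4, 10 and 11′, so 11 must be joined to 10 and 11′.

The same argument applies to the primed points. Hence H contains the cycle 1, 2, …, 11, 11′, …, 2′, 1′. All its vertices have degree 2, so it is a component of H. This contradicts connectivity. ∎

**Proposition 10.** If a closed lattice walk of length at most N + k visits all of V, then a good signing exists.

*Proof.* Let H be the multigraph of visited points and traversed edges. It is connected, and all its degrees are even.

**Step 1: locating the excess.** Define the *excess* of a lattice point u to be deg_H(u)/2 − 1 if u ∈ V, and deg_H(u)/2 otherwise. Excesses are nonnegative integers. Their sum is the length of the walk minus N, which is at most k.

By Lemma 9, each zone has positive total excess. There are k zones, and they are disjoint. So **each zone has total excess exactly 1, and there is no excess elsewhere**.

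In particular, every point of V outside the heads has degree 2. A point outside V can be visited only if it lies in a zone.

**Step 2: the corridors are forced.** Fix a corridor. By Step 1 and Lemma 4, its points have degree 2, and so do all their neighbours in H. By (∗), the edges at these points have multiplicity 1. Moreover, H can leave the corridor only upwards from the top row or downwards from the bottom row.

*Claim.* For a ∈ [0,n−1] and 1 ≤ j ≤ h−2−2a, the point v(2a,j) is joined in H to its right neighbour v(2a+1,j) and to its lower neighbour v(2a+1,j−1).

We prove this by induction on a. The other two lattice neighbours of v(2a,j) are v(2a−1,j) and v(2a−1,j+1). For a = 0, they are not visited. For a > 0, the induction hypothesis at v(2a−2,j), v(2a−2,j+1) and v(2a−2,j+2) already gives two edges to each of them. In either case v(2a,j) must use its remaining two neighbours, which proves the claim.

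Since h = 2n+2, the claim covers j = 1 and j = 2 for every a. So every white point of row 1 uses its downward edge. Every black point of row 1 uses its leftward and upward edges, and hence not its downward edge.

For j ∈ [0,h], consider the edges of H between rows j−1 and j that touch the corridor. Let φ_j be the number with a white upper end minus the number with a black upper end. We have just shown that φ₁ = n.

Each row of the corridor has n white and n black points, all of degree 2. Subtract the sum of the black degrees in row j from the sum of the white degrees. The horizontal edges cancel, leaving φ_j − φ_{j+1} = 0. Therefore φ_j = n for all j ∈ [0,h].

At each level there are only n possible edges with a white upper end. So H contains all of them, and none with a black upper end. Each point of the corridor thus has exactly one vertical edge. The horizontal edges in each row must then form the unique perfect matching of that row.

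Hence H consists of the strands inside every corridor. By Lemma 4(i), its edges between different pieces are exactly the ports.

**Step 3: each shifter uses one of the two patterns.** Fix a shifter. For x ∈ [−5,2n+2], let U_x consist of the left zone and columns −5, …, x of the strip.

Every column of the head or the strip has an even number of consecutive points. So U_x ∩ V has equally many white and black points. By Step 1, U_x contains exactly one unit of excess, at a point of the left zone. Put η = 1 if that point is white, and η = −1 if it is black. Then

$$\sum_{u\in U_x\text{ white}}\deg_H(u)\;-\sum_{u\in U_x\text{ black}}\deg_H(u)\;=\;2\eta .$$

Edges inside U_x contribute zero to the left side. Each port column has one port at a white input and one at a black output, and these cancel. The only other edges of H leaving U_x are horizontal edges between columns x and x+1 of the strip.

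Let w_x and b_x count those edges with a white and a black left endpoint, respectively. Then

$$w_x - b_x = 2\eta .$$

There are two possible edges of each kind, and by (∗) each is used at most once. So (w_x,b_x) = (2,0) for every x if η = 1, and (w_x,b_x) = (0,2) for every x if η = −1.

Each point in columns −4, …, 2n+2 of the strip therefore has exactly one horizontal edge, and hence exactly one vertical edge. In a port column, the ports supply the vertical edges at rows 0 and 3, so the middle edge is used. In any other column, the top and bottom edges are used.

Thus H agrees with pattern −η on all edges of the shifter incident with these columns. Let σ be the signing that records the pattern in each shifter.

**Step 4: the band graph is connected.** Give each node of Γ_σ a *territory*. The territory of a source or sink is its point set. The territory of a head is its zone together with the nearest column of the strip.

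The territories are disjoint, and H meets each of them. By Steps 2 and 3, the part of H outside the territories consists exactly of the strands of the bands of Γ_σ. Each strand joins the territories of the two ends of its band.

Since H is connected, Γ_σ is connected. By Lemma 5, σ is good. ∎

**Proof of Theorem 1.** Apply Lemma 3 to F, and then the construction of Section 3. Both take polynomial time, and G is solid by Lemma 4. Propositions 8 and 10 give the two assertions. ∎

## 7. Proof of Corollary 2

Let G and k be given by Theorem 1. Call the instance *positive* if F is 3-colourable.

**(a)** Membership in NP is clear, since every connected graph has a tour of length less than 2N.

Suppose a cycle omits j ≤ k vertices. Attach the omitted vertices one at a time, each by a doubled edge. This gives a tour of length (N − j) + 2j ≤ N + k. By Theorem 1, the following are therefore equivalent:

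- the instance is positive;
- G has a cycle with at least N − k vertices;
- G has a tour of length at most N + k;
- some closed lattice walk of length at most N + k visits all of V.

**(b)** The equivalence in (a) settles Longest Cycle.

For Longest Path, let u and u′ be the left and middle points of the three-point bottom row of A₀. Attach a tail of k+1 points running left from u, and a tail of k+1 points running down from u′. The new grid graph is solid, and each tail is attached by a single edge.

The cycle of Proposition 8 uses the edge uu′, by the base case of Lemma 7. Replacing that edge by the two tails gives a path that omits k points.

Conversely, a path that omits at most k points meets both tails. Its part in G runs from u to u′ and has at least N − k vertices. Adding the edge uu′ closes this part to a cycle, so the instance is positive.

**(c)** A rectilinear tour of V expands to a closed lattice walk of the same length. Conversely, a walk visiting V can be shortcut to a rectilinear tour that is no longer. So the rectilinear case follows from the equivalence in (a).

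For the Euclidean case, suppose the instance is positive. In each head of the cycle from Proposition 8, insert the omitted point 9 between 10 and 12, or 9′ between 10′ and 12′. This gives a tour of Euclidean length N + k(√2 − 1).

By Lemma 9, every Euclidean tour of V has a non-unit step at each head. A non-unit step has length at least √2, with equality only for the diagonal of a unit square. A step between two different heads has length greater than 1 + 2(√2 − 1). So a tour of length at most N + k(√2 − 1) has exactly k non-unit steps, all of them diagonals of unit squares. Its rectilinear length is N + k.

Hence a shortest Euclidean tour has rectilinear length N + k when the instance is positive. Otherwise, by Theorem 1, every tour has rectilinear length greater than N + k.

**(d)** Let P be the union of the closed unit squares centred at the points of V. Since V and its complement are both connected, P is a simple polygon.

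A milling tour is a closed curve, made of finitely many axis-parallel segments, such that an axis-parallel unit square centred on the curve stays in P and sweeps all of P. Every tour of G is a milling tour of the same length.

Conversely, take a milling tour of length L. Choose real numbers α and β independently and uniformly between 0 and 1, and apply the map

$$(x,y)\mapsto(\lfloor x+\alpha\rfloor,\ \lfloor y+\beta\rfloor).$$

The image is a closed lattice walk of expected length L.

For each (i,j) ∈ V, the point (i + ½ − α, j + ½ − β) lies in P. Almost surely it lies in the interior of the cutter at some time, and the centre of the cutter is then mapped to (i,j). So almost surely the walk visits all of V. Some choice of α and β therefore gives such a walk of length at most L.

By (a), a milling tour of length at most N + k exists if and only if the instance is positive.

**(e)** Take t = (2N)^⌈1/ε⌉ translated copies of G. Place a leftmost vertex of each copy two units to the right of a rightmost vertex of the preceding copy, and add the midpoint between them.

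The result is a solid grid graph with N′ < 2tN vertices. The added edges are bridges, so its optimal tour length is t · OPT(G) + 4(t−1), where OPT(G) is the optimal tour length of G. Since (N′)^(1−ε) < t, a tour within this additive error determines OPT(G). By (a), finding such a tour is NP-hard. ∎
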